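# Limit sets under strong convergence in rank one: an exact dimension formula and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilloux and Weisman proved that limit sets converge when a sequence of groups converges strongly to a geometrically finite group in a rank-one symmetric space. We determine what happens to their Hausdorff dimensions. We give an exact asymptotic formula in terms of the cusp groups, and we find the optimal continuity threshold in every rank-one space. These results also improve McMullen's theorems for real hyperbolic space. Finally, we prove the converse of the Guilloux–Weisman theorem.

## 1. Introduction

Let $X=\mathbf H^m_{\mathbb K}$, with $m\ge2$ and $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$, be a rank-one symmetric space with maximal sectional curvature $-1$. Put $G=\operatorname{Isom}(X)$. Hausdorff dimension on $\partial X$ refers to the visual metric $e^{-(\xi|\eta)_o}$.

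Throughout, $\Gamma<G$ is a non-elementary geometrically finite group with limit set $\Lambda$. Let $\rho_n:\Gamma\to G$ be homomorphisms, and let $\Lambda_n$ be the limit set of $\Gamma_n=\rho_n(\Gamma)$. The sequence converges *algebraically* if $\rho_n(\gamma)\to\gamma$ for all $\gamma\in\Gamma$. It converges *strongly* if, in addition, every accumulation point of a sequence $g_n\in\Gamma_n$ lies in $\Gamma$. We allow torsion, and $\rho_n$ need not be faithful.

### Previous results

Guilloux–Weisman [GW] proved that if faithful $\rho_n$ converge strongly, then $\Gamma_n$ is eventually geometrically finite and $\Lambda_n\to\Lambda$ in the Hausdorff metric. Weisman [W] removed faithfulness. The paper [GW] explicitly leaves aside two questions: the behaviour of $\dim\Lambda_n$, and a converse like that of Jørgensen–Marden [JM] in $\mathbf H^3_{\mathbb R}$.

The best results on dimension that I know in this setting concern real hyperbolic space and are due to McMullen [Mc]; see also [BJ, CT, LV]. In $\mathbf H^3_{\mathbb R}$ he proved that $\dim\Lambda_n\to\dim\Lambda$ if $\dim\Lambda\ge1$, or if accidental parabolics converge radially. He also gave examples where the dimension jumps. In $\mathbf H^m_{\mathbb R}$ his continuity threshold is $(m-1)/2$.

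### New results

Fix $o\in X$ with trivial stabilizer in $\Gamma$. Write
$$|g|=d(o,go),\qquad \nu(E,r)=\#\{g\in E:|g|\le r\}.$$
Let $p_1,\dots,p_I$ represent the orbits of parabolic points of $\Gamma$, let $P_i$ be their stabilizers, and put $\mathcal P=\bigcup P_i$. If there are no cusps, put $\mathcal P=P_1=\{1\}$.

By [CI] (see also [DOP]), the critical exponent $\delta$ of $\Gamma$ equals $\dim\Lambda$ and strictly exceeds that of each $P_i$, and the Poincaré series diverges at $\delta$. Consequently $\Gamma$ has a unique $\delta$-conformal probability measure $\mu$ [Ro]. Fix $r_0\ge1$ such that $\nu(\mathcal P,r)\le e^{\delta r}$ for all $r\ge r_0$, and define
$$\theta_n=\sup_{r\ge r_0}\frac1r\log\nu(\rho_n(\mathcal P),r).$$

**Theorem A (exact formula).** *If $\rho_n$ converges strongly, then*
$$\dim\Lambda_n=\max\{\dim\Lambda,\theta_n\}+o(1).$$
*Moreover, the following are equivalent:*

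1. *$\dim\Lambda_n\to\dim\Lambda$;*
2. *$\limsup\theta_n\le\dim\Lambda$;*
3. *the Patterson–Sullivan probability measures $\mu_n$ of $\Gamma_n$ converge weakly to $\mu$.*

Define $\tau_X$ by the following table.

| $X$ | $\mathbf H^2_{\mathbb R}$ | $\mathbf H^3_{\mathbb R}$ | $\mathbf H^m_{\mathbb R}$, $m\ge4$ | $\mathbf H^m_{\mathbb C}$ | $\mathbf H^m_{\mathbb H}$ | $\mathbf H^2_{\mathbb O}$ |
|---|---|---|---|---|---|---|
| $\tau_X$ | $0$ | $1$ | $\frac{m-2}2$ | $\max\{m-1,\frac32\}$ | $\max\{2m-2,m+\frac32\}$ | $6$ |

**Theorem B (sharp thresholds).** *If $\rho_n$ converges strongly, then*
$$\dim\Lambda\le\liminf\dim\Lambda_n\le\limsup\dim\Lambda_n\le\max\{\dim\Lambda,\tau_X\}.$$
*In particular, dimensions and measures converge whenever $\dim\Lambda\ge\tau_X$.*

*The threshold is optimal. For every $X\ne\mathbf H^2_{\mathbb R}$ and $\varepsilon>0$, there are $\Gamma$ and faithful, strongly convergent $\rho_n$ with*
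$$\tau_X-\varepsilon<\dim\Lambda<\liminf\dim\Lambda_n.$$
*If also $X\neq\mathbf H^3_{\mathbb R}$, the $\rho_n$ can be chosen type-preserving.*

For Kleinian groups the formula becomes explicit.

**Theorem C.** *Let $\Gamma<\mathrm{PSL}_2(\mathbb C)$ be torsion-free, and let $\rho_n$ converge strongly. Consider the rank-one cusp groups $P_i=\langle\gamma_i\rangle$ for which $\rho_n(\gamma_i)$ is loxodromic. Let $\lambda_{n,i}$ be its complex length, with $\operatorname{Re}\lambda_{n,i}>0$ and $|\operatorname{Im}\lambda_{n,i}|\le\pi$. Then, omitting an empty inner maximum,*
$$\dim\Lambda_n=\max\Big\{\dim\Lambda,\ \max_i\frac{\log\operatorname{Re}\lambda_{n,i}}{2\log|\lambda_{n,i}|}\Big\}+o(1).$$

McMullen's radial condition $|\lambda|=O(\operatorname{Re}\lambda)$ makes the quotient tend to $1/2$, which is less than $\dim\Lambda$.

**Theorem D (converse).** *Let $\rho_n$ be discrete, faithful and algebraically convergent. Then $\Lambda_n\to\Lambda$ if and only if the convergence is strong.*

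The idea that tails of cusp Poincaré series govern continuity is McMullen's, and our examples are modelled on his. Lemma 3.1 is a uniform version of Sullivan's shadow argument [Su].

**Conventions.** The constants in $\lesssim$ and $\asymp$ do not depend on the index of the sequence or on the radius. We use Bowditch's equivalent definitions of geometrical finiteness [Bo], the Morse lemma and the local-to-global principle for quasigeodesics [CDP, Ch. 3], and Malcev's theory of lattices in nilpotent groups [Ra, Ch. II]. In Sections 2–5, $\rho_n$ converges strongly and $\delta_n$ is the critical exponent of $\Gamma_n$.

## 2. Uniform normal forms

There is a neighbourhood of $1$ that meets $\Gamma_n$ trivially for all large $n$. Otherwise, powers of nontrivial elements $g_n\to1$ would accumulate at nontrivial elements of $\Gamma$ arbitrarily close to $1$. This uniform discreteness gives:

$$\text{every bounded sequence } g_n\in\Gamma_n\text{ has a subsequence of the form }\rho_n(\gamma),\ \gamma\in\Gamma\text{ fixed}.\tag{2.1}$$

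In particular, $|g|$ has a uniform positive lower bound on $\Gamma_n\setminus\{1\}$ for large $n$.

Let $P$ have finite index in a cusp group $P_i$. The group $\rho_n(P)$ is discrete and virtually nilpotent, hence elementary. So it preserves a point of $X$, a geodesic, or a boundary point together with each horosphere centred there. Choose any such object and call it the *core*.

Let $c_n$ be the unit-speed geodesic from $o$ to the nearest point of the core, and let $D_n\le\infty$ be its length. For finite $t\le D_n$, the point $c_n(t)$ is the projection of $o$ to a ball, tube or horoball about the core. The standard contraction estimates for projections to convex sets give a constant $c_0>0$ such that every isometry $h$ preserving the core satisfies
$$d(c_n(t),hc_n(t))\le\min\{|h|,\ c_0+\max(0,|h|-2t)\}.\tag{2.2}$$

**Lemma 2.1.**

(a) *$D_n\to\infty$, and $c_n$ converges to the ray $[o,p_i)$.*

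(b) *If $h_n\in\rho_n(P)$ and $|h_n|\to\infty$, then $h_no\to p_i$.*

(c) *Every bounded sequence $h_n\in\rho_n(P_i)$ has a subsequence of the form $\rho_n(h)$ with $h\in P_i$.*

*Proof.* (a) If $D_n$ were bounded along a subsequence, the parabolic group $P$ would preserve a point of $X$ or a geodesic, which is impossible. By (2.2), the endpoint of any limiting ray is fixed by $P$, so it is $p_i$.

(b) Put $t=\min(D_n,|h_n|/2)$. By (2.2), $d(h_no,c_n(t))\le |h_n|-t+c_0$. Hence $(h_no|c_n(t))_o\ge t-c_0/2\to\infty$, and (a) applies.

(c) Use (2.1). The limit $h$ fixes $p_i$ by (2.2) and (a). ∎

Let $S$ be a finite symmetric generating set of $\Gamma$. Put $\Sigma=S\cup\mathcal P$ and $\Sigma_n=\rho_n(\Sigma)$. The *weight* of a word $a_1\cdots a_l$ is $\sum|a_j|$. Its *path* is the broken geodesic through $o,a_1o,a_1a_2o,\dots$. A word is *minimal* if it has least weight among the words representing the same element. Minimal words exist by discreteness.

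**Proposition 2.2.** *For large $n$, the paths of minimal words in $\Sigma_n$ are quasigeodesics with constants independent of $n$. Hence there is $C_0$ such that adjacent subwords $u,v$ of a minimal word satisfy*
$$|uv|\ge|u|+|v|-C_0.\tag{2.3}$$

*Proof.* **Step 1: estimates in $\Gamma$.** Let $\|\gamma\|$ be the least weight of a word in $\Sigma$ representing $\gamma$. Choose an invariant family of open horoballs at the parabolic points, pairwise at distance at least $1$ and missing $\Gamma o$. Cut $[o,\gamma o]$ into $O(1+|\gamma|)$ pieces, each either a full passage through a horoball or a segment of length at most $1$ outside the horoballs.

By geometrical finiteness, all cut points are boundedly close to $\Gamma o$. The ends of a passage through the horoball at $gp_i$ are boundedly close to $gP_io$. So each piece is represented by a word whose weight is at most the length of the piece plus a constant. Therefore $\|\gamma\|\lesssim1+|\gamma|$.

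Let $J_i$ be the union of $[o,p_i)$ and the segments $[o,ho]$, $h\in P_i$. For $q=gp_i$, let $f_q$ be the Busemann function that vanishes at $go$ and tends to $-\infty$ towards $q$. Thinness of triangles gives
$$d(x,P_io)\le-f_{p_i}(x)+O(1)\qquad(x\in J_i).$$
For $q\ne q'$, the function $f_q+f_{q'}$ is constant and minimal on the geodesic $(q,q')$. Since the horoballs are disjoint, it has a uniform lower bound. Thus, if $w\in\Gamma$, $wp_j\ne p_i$, $x\in J_i$ and $y\in wJ_j$, then
$$d(x,P_io)+d(y,wP_jo)\le d(x,y)+O(1).$$
Combining the two estimates, we obtain a constant $C_1\ge1$ such that, for all such $x,y,w$, some $h\in P_i$ and $h'\in P_j$ satisfy
$$d(x,ho)+\|h^{-1}wh'\|+d(wh'o,y)\le C_1d(x,y)+C_1.\tag{2.4}$$
If there are no cusps, put $J_1=\{o\}$. Then (2.4) holds for all $w$.

**Step 2: a local estimate in $\Gamma_n$.** Call an edge *peripheral* if its letter lies in $\rho_n(\mathcal P)$. By inserting trivial letters, we regard every vertex as lying on a peripheral edge. Fix $L>0$. We claim that for large $n$, every subpath of a minimal path of length $l\le L$, with endpoints $x,y$ on peripheral edges, satisfies
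$$l\le C_1d(x,y)+C_1+1.$$

Suppose there are counterexamples $x_n,y_n,l_n$ along a subsequence. The endpoints lie on different edges. After translating and extracting, the relevant subword is $a_nw_na_n'$, where
$$a_n\in\rho_n(P_i),\quad a_n'\in\rho_n(P_j),\quad x_n\in[a_n^{-1}o,o],\quad y_n\in w_n[o,a_n'o].$$
Its weight is $d(a_n^{-1}o,x_n)+l_n+d(y_n,w_na_n'o)$. By (2.1) and Lemma 2.1, we may assume that $w_n$ represents $\rho_n(w)$ for a fixed $w$, that $x_n\to x\in J_i$, and that $y_n\to y\in wJ_j$.

If $wp_j=p_i$, then $i=j$ and $w\in P_i$. The subword can be replaced by a single letter, so minimality gives $l_n\le d(x_n,y_n)$.

Otherwise take $h,h'$ from (2.4). Replace the subword by the letter $a_n\rho_n(h)$, followed by the image of a minimal word for $h^{-1}wh'$, followed by the letter $\rho_n(h')^{-1}a_n'$. Minimality and the triangle inequality give $l_n\le C_1d(x,y)+C_1+o(1)$. Both cases are contradictions, which proves the claim.

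**Step 3.** Non-peripheral edges have bounded length. So for every $L$, minimal paths are eventually $L$-local quasigeodesics, with constants independent of $L$. Choose $L$ large enough for the local-to-global principle. The Morse lemma then gives (2.3). ∎

**Corollary 2.3.** *For large $n$, $\dim\Lambda_n=\delta_n$.*

*Proof.* This follows from [W] and [CI], but here is a direct argument. Two loxodromics with disjoint fixed-point sets persist under $\rho_n$, so $\Gamma_n$ is non-elementary. Let $g_jo\to\xi\in\Lambda_n$. Minimal paths for the $g_j$ subconverge to a quasigeodesic ray ending at $\xi$. If this ray has infinitely many vertices, $\xi$ is conical. Otherwise $\xi$ is one of the countably many translates of limit points of the groups $\rho_n(P_i)$. The conical limit set has dimension $\delta_n$ by the Bishop–Jones theorem [BJ; DSU, Thm. 1.2.1]. ∎

## 3. Proof of Theorem A

**Lemma 3.1.** *For large $n$ and all $r\ge0$, we have $\nu(\Gamma_n,r)\lesssim(1+r)e^{\delta_nr}$. Consequently $\liminf\delta_n\ge\delta$, and for any sequence $r_n\to\infty$,*
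$$\delta_n\ge r_n^{-1}\log\nu(\Gamma_n,r_n)-o(1).\tag{3.1}$$

*Proof.* The $\delta_n$ are bounded by the volume entropy of $X$. Conformality gives $\mu_n(gE)\ge e^{-\delta_n|g|}\mu_n(E)$ for $g\in\Gamma_n$ and Borel sets $E$.

No subsequence of $\mu_n$ converges to a point mass at a point $\xi$. Indeed, choose $\gamma\in\Gamma$ with $\gamma\xi\ne\xi$ and a small neighbourhood $E$ of $\xi$. Then $\mu_n(E)\to1$, while the disjoint set $\rho_n(\gamma)E$ has measure bounded below, which is impossible. By compactness there is therefore $\varepsilon>0$ such that
$$E_g=\{\xi:\angle_o(\xi,g^{-1}o)\ge\varepsilon\}$$
has $\mu_n$-measure at least $\varepsilon$, for all large $n$ and all $1\ne g\in\Gamma_n$.

Rays from $o$ to points of $gE_g$ pass boundedly close to $go$. By uniform discreteness, the sets $gE_g$ with $j\le|g|<j+1$ have uniformly bounded overlap. Each has measure $\gtrsim e^{-\delta_nj}$. Summing over $j$ proves the bound, and (3.1) follows.

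Letting $n\to\infty$ with $r$ fixed gives $\nu(\Gamma,r-1)\lesssim(1+r)e^{r\liminf\delta_n}$. Hence $\delta\le\liminf\delta_n$. ∎

**Lemma 3.2.** *If $\nu(\rho_n(\mathcal P),r)\lesssim e^{\theta r}$ for large $n$ and all $r\ge0$, then $\limsup\delta_n\le\max\{\delta,\theta\}$.*

*Proof.* Take $s>s'>\max\{\delta,\theta\}$ and $R>0$. Read a minimal word for $g\in\Gamma_n$ from the left, closing a block as soon as its displacement is at least $R$. This gives $g=b_1\cdots b_lv$ with $|v|<R$. Each block has the form $b_j=u_ja_j$, where
$$|u_j|<R,\qquad a_j\in\Sigma_n,\qquad |u_j|+|a_j|\ge R.$$
By (2.3), $|g|\ge\sum_j(|u_j|+|a_j|-2C_0)$. Hence
$$\sum_{g\in\Gamma_n}e^{-s|g|}\le\nu(\Gamma_n,R)\sum_{l\ge0}Q_n^l,$$
where
$$Q_n=e^{2sC_0}e^{-(s-s')R}\Big(\sum_{u\in\Gamma_n,\,|u|<R}e^{-s'|u|}\Big)\Big(\sum_{a\in\Sigma_n}e^{-s'|a|}\Big).$$
The last sum is uniformly bounded by hypothesis. By (2.1), the upper limit of the other sum is at most $\sum_{\gamma\in\Gamma}e^{-s'|\gamma|}$, which is finite and independent of $R$. For large fixed $R$ we therefore have $\limsup Q_n<1$, so $\delta_n\le s$ eventually. ∎

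*Proof of Theorem A.* The $\theta_n$ are bounded by Lemma 3.1, so it suffices to treat subsequences with $\theta_n\to\theta$. The two lemmas give
$$\delta\le\liminf\delta_n\le\limsup\delta_n\le\max\{\delta,\theta\}.$$
Suppose $\theta>\delta$. Choose $r_n\ge r_0$ with $r_n^{-1}\log\nu(\rho_n(\mathcal P),r_n)\to\theta$. If $r_n\to r<\infty$ along a subsequence, Lemma 2.1(c) gives
$$\limsup\nu(\rho_n(\mathcal P),r_n)\le\nu(\mathcal P,r)\le e^{\delta r},$$
a contradiction. So $r_n\to\infty$, and (3.1) gives $\liminf\delta_n\ge\theta$. With Corollary 2.3, this proves the formula and (1)⇔(2).

If $\delta_n\to\delta$, every weak limit of $\mu_n$ is $\delta$-conformal for $\Gamma$, so it equals $\mu$. Conversely, suppose $\mu_n\to\mu$, and $\delta_n\to s$ along a subsequence. Then $\mu$ is both $s$-conformal and $\delta$-conformal. A loxodromic element has derivative less than $1$ near its attracting point, which lies in the support of $\mu$. This forces $s=\delta$. ∎

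## 4. The upper bound in Theorem B

Fix a cusp $p=p_i$. Write $G=KAN$, where $K$ fixes $o$, $N$ fixes $p$, and $A=\{a_t\}$ with $t\mapsto a_to$ the unit-speed geodesic towards $p$. Let $M$ be the centralizer of $A$ in $K$, and let $T_K,T_M$ be maximal tori of $K,M$. Give $\mathfrak g$ the inner product associated with $K$, and give $G$ the corresponding left-invariant metric.

We have $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g_j$, with $\operatorname{Ad}(a_t)=e^{jt}$ on $\mathfrak g_j$. Put $\mathfrak v=\mathfrak g_1$ and $\mathfrak z=\mathfrak g_2$. Then $\mathfrak n=\mathfrak v\oplus\mathfrak z$, and $q=\dim\mathfrak z$ is $0,1,3,7$ for $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb O$. For each nonzero functional $\zeta$ on $\mathfrak z$, the form $\zeta([\cdot,\cdot])$ is nondegenerate on $\mathfrak v$. The usual distance formula gives
$$e^{|g|/2}\asymp1+|v|+|z|^{1/2}\qquad\text{for } g\in\exp(v+z)M.\tag{4.1}$$
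It follows that
$$|g^{-1}g'|\le\max\{|g|,|g'|\}+O(1)\qquad(g,g'\in NM).\tag{4.2}$$

### 4.1. Standard groups

Call a subtorus $T\subset T_M$ *saturated* if it is the identity component of the common kernel of a set of weights of $T_M$ on $\mathfrak n$. There are finitely many of these. A superscript $T$ will denote fixed elements. A *standard group* is a conjugate of one of the following:

* $T_K$ or $T_MA$ (*toral type*);
* $T\times N'$, with $T$ saturated and $N'\subset N^T$ connected (*horospherical type*).

Each standard group $L$ carries its induced Riemannian volume, which is a left Haar measure.

**Lemma 4.1.**

(a) *Every connected nilpotent Lie subgroup of $G$ lies in a standard group.*

(b) *For a small ball $B\subset\mathfrak g$ about $0$, every standard $L$ satisfies $L\cap\exp B=\exp(\mathfrak l\cap B)$.*

(c) *For each compact neighbourhood $V$ of $1$, $\operatorname{vol}(L\cap V)\asymp1$ uniformly over standard $L$.*

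*Proof.* (a) Work in the adjoint representation. A connected nilpotent algebraic group is the direct product of a torus and a unipotent group. So the subgroup lies in $D\times U$, where $D$ is a connected abelian group of semisimple elements and $U$ is connected and unipotent.

If $U=1$, then $\operatorname{Lie}(D)$ lies in a Cartan subalgebra, so $D$ is conjugate into $T_K$ or $T_MA$. Otherwise conjugate $U$ into $N$. Its centralizer lies in $NM$, so $D$ is relatively compact and conjugate within $NM$ into $T_M$. Enlarge $D$ to the saturated torus defined by the weights that are trivial on it.

(b) Let $g=\exp Y\in L$, where the eigenvalues of $\operatorname{ad}Y$ are small. This condition is invariant under conjugation, so we may assume that $L$ is one of the listed groups. Write the Jordan decomposition $g=su$. The element $s$ lies in one of finitely many closed groups: $T_K$, $T_MA$, or a saturated torus.

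The operator $\operatorname{Ad}(s)$ is normal and has eigenvalues near $1$, so $s$ is near $1$. Hence $s=\exp Y_s$ for a small $Y_s$ in the Lie algebra of that group. Uniqueness of the principal matrix logarithm gives $Y=Y_s+\log u\in\mathfrak l$.

(c) For the lower bound, exponentiate a small ball in $\mathfrak l$. For the upper bound, cover $V$ by finitely many translates $gV_0$ with $V_0^{-1}V_0\subset\exp B$. By (b), each $L\cap gV_0$ lies in an $L$-translate of $\exp(\mathfrak l\cap B)$. ∎

The next lemma bounds growth at all scales in terms of a limiting Lie algebra.

**Lemma 4.2.** *Let $P$ have finite index in $P_i$. Suppose that $\rho_n(P)$ lies in a standard group $L_n$ of dimension $\ell$, and that $\mathfrak l_n\to\mathfrak l$ in the Grassmannian. Put $w=\ell+\dim(\mathfrak l\cap\mathfrak z)$. Then*
$$\nu(\rho_n(P),r)\lesssim e^{wr/2}.$$

*Proof.* Choose a core preserved by $L_n$. By Lemma 2.1(a), after conjugating by elements of $K$ tending to $1$, we may assume $c_n(t)=a_to$.

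Choose unit vectors $\omega_n\in\bigwedge^\ell\mathfrak l_n$ converging to $\omega\in\bigwedge^\ell\mathfrak l$. Take a basis of $\mathfrak l$ adapted to the filtration by the spaces $\bigoplus_{j\ge j_0}\mathfrak g_j$. The wedge of its lowest-weight terms is a nonzero weight component of $\omega$, up to scale. Exactly $\dim(\mathfrak l\cap\mathfrak z)$ of those terms have weight $2$, and the others have weight at most $1$. So this component has weight at most $w$. Hence, for large $n$ and all $t\ge0$,
$$\|\operatorname{Ad}(a_{-t})\omega_n\|\gtrsim e^{-wt}.$$
The left side is the Jacobian of the conjugation map $L_n\to a_{-t}L_na_t$. Applying Lemma 4.1(c) to the conjugate group gives
$$\operatorname{vol}\{g\in L_n:d(a_to,ga_to)\le c_0+1\}\lesssim e^{wt}.\tag{4.3}$$

Fix a compact neighbourhood $V$ of $1$ on which $|\cdot|\le1$ and whose $\Gamma_n$-translates are disjoint for large $n$. Let $t\le D_n$. By (2.2), elements of $L_n\cap V$ move $a_to$ by at most $1$. Packing translates of $L_n\cap V$ into the set in (4.3) gives
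$$\#\{h\in\rho_n(P):d(a_to,ha_to)\le c_0\}\lesssim e^{wt}.\tag{4.4}$$

If $r\le2D_n$, take $t=r/2$ and use (2.2). If $r>2D_n$, the points $hc_n(D_n)$ with $|h|\le r$ lie in the core, within a segment of length $2(c_0+r-2D_n)$. Cut this segment into pieces of length at most $c_0$ and apply (4.4). The resulting bound is $(1+r-2D_n)e^{wD_n}\lesssim e^{wr/2}$, since $w\ge1$. ∎

### 4.2. Restrictions on the limiting algebra

**Proposition 4.3.** *After passing to a subsequence, $\nu(\rho_n(P_i),r)\lesssim e^{\max\{\delta,\tau_X\}r}$.*

This applies to every subsequence and to each cusp in turn. With Lemmas 3.1 and 3.2, it proves the inequalities in Theorem B.

*Proof.* **Step 1: choice of $L_n$.** The Zassenhaus theorem [Ra, Thm. 8.16] gives an open neighbourhood $\Omega\subset\exp B$ of $1$ such that the intersection of $\Omega$ with any discrete subgroup lies in a connected nilpotent Lie subgroup.

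Take a torsion-free subgroup of finite index in $P_i\subset NM$. Let $P$ be the subgroup generated by those of its elements whose $M$-part lies in $\Omega$. Since $M$ is compact, $P$ has finite index. Hence a finite set $F$ of such elements generates $P$. For a large fixed $t$ we have $F\subset a_t\Omega a_{-t}$, and the same holds eventually for $\rho_n(F)$.

Thus $\rho_n(P)$ lies in a standard group $L_n$. In the horospherical case write $L_n=T_n\times N_n$, and take $N_n$ minimal. Since $T_n$ is compact, the unipotent parts of the elements of $\rho_n(P)$ then form a lattice in $N_n$. Pass to a subsequence on which the type, the saturated torus $T$ conjugate to $T_n$, and $\ell=\dim L_n$ are constant, and on which $\mathfrak l_n\to\mathfrak l$.

**Step 2: two bounds for $w$.** The algebra $\mathfrak l$ is nilpotent. By Lemma 4.1(b), it contains logarithms of the elements of $F$. So its connected subgroup contains $P$. By Lemma 4.1(a), that subgroup lies in the direct product of a compact torus and a subgroup of $N$.

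Taking unipotent parts therefore embeds $P$ as a lattice in a connected group $N_\infty\subset N$, and the corresponding projection of $\mathfrak l$ contains $\mathfrak n_\infty$. Put
$$b=\dim\mathfrak n_\infty,\qquad k=b-\dim(\mathfrak n_\infty\cap\mathfrak z).$$
Counting lattice points with (4.1) shows that $P$ has critical exponent $(2b-k)/2$. Hence $2b-k\le2\delta$. The projection $\mathfrak l\to\mathfrak n/\mathfrak z$ has rank at least $k$ and kills $\mathfrak l\cap\mathfrak z$. Therefore
$$w\le\min\{\ell+q,\ 2\ell-k\}.\tag{4.5}$$

If $\ell\le b$, then $w\le2\delta$ and Lemma 4.2 finishes the proof. This covers $\mathbf H^2_{\mathbb R}$, where $\ell=1$. From now on assume $\ell>b$.

In toral type, $\ell$ is at most the absolute rank of $G$. This rank is $\lfloor(m+1)/2\rfloor,m,m+1,4$ for $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb O$. By (4.5), $w$ is at most $\lfloor(m+1)/2\rfloor,m+1,m+4,8$ respectively. In each case $w\le2\tau_X$.

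In horospherical type, $\rho_n$ induces a surjection of lattices. By Malcev's theorem it extends to a surjection $N_\infty\to N_n$. Thus
$$\dim N_n\le b,\qquad \dim\big(\mathfrak n_n/\operatorname{centre}(\mathfrak n_n)\big)\le k.\tag{4.6}$$
In particular $d=\dim T\ge1$.

**Step 3: the four families.** We show that either $w\le2\tau_X$, or
$$d=1\quad\text{and}\quad[\mathfrak n_n,\mathfrak n_n]=\operatorname{centre}(\mathfrak n_n)=\mathfrak z.\tag{$*$}$$
For this step, conjugate $L_n$ into its listed form. Since $T$ acts faithfully on $\mathfrak v$, we have $\dim\mathfrak v^T\le\dim\mathfrak v-2d$.

*Real case.* Here $w=\ell\le m-1-d\le m-2\le2\tau_X$.

*Complex case.* Here $\ell\le2m-1-d$ and $w\le\ell+1$. For $m=2$ this gives $w\le3$. For $m\ge3$ it gives $w\le2m-2$, unless $d=1$ and $\mathfrak n_n=\mathbb C^{m-2}\oplus\mathfrak z$. In that case $(*)$ holds.

*Quaternionic case.* The group $M$ is locally $\mathrm{Sp}(m-1)\times\mathrm{Sp}(1)$. Its weights are $\pm e_a\pm f$ on $\mathfrak v$, for $1\le a\le m-1$, and $0,\pm2f$ on $\mathfrak z$.

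Suppose $f\ne0$ on $\operatorname{Lie}(T)$. For each $a$, at most one of $e_a\pm f$ vanishes there. If this happens for $j$ indices, then $\dim N^T=2j+1$ and $d\le m-j$. So $\ell\le2m$ and $w\le2m+3$.

Suppose $f=0$ on $\operatorname{Lie}(T)$. Let $j\ge d$ be the number of $e_a$ that do not vanish there, and let $c$ be the codimension of $N_n$ in $N^T$. Then $\mathfrak n^T=\mathbb H^{m-1-j}\oplus\mathfrak z$, and $w\le4m+2-3j-c$. If $w>2\tau_X$, it follows that
$$j=d=1,\qquad c<3,\qquad c<2m-4=\tfrac12\dim\mathfrak v^T.$$
The projection $\mathfrak u$ of $\mathfrak n_n$ to $\mathfrak v^T$ has codimension at most $c$. For $0\ne v\in\mathfrak u$, the map $[v,\cdot]$ has rank $3$ on $\mathfrak v^T$, so it is nonzero on $\mathfrak u$. Thus the centre of $\mathfrak n_n$ lies in $\mathfrak z$. Also $\dim\mathfrak u>\frac12\dim\mathfrak v^T$, so $\mathfrak u$ is not isotropic for any of the symplectic forms $\zeta([\cdot,\cdot])$. Thus $[\mathfrak n_n,\mathfrak n_n]=\mathfrak z$, and $(*)$ holds.

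*Octonionic case.* Here $M=\mathrm{Spin}(7)$. Its weights are $\frac12(\pm e_1\pm e_2\pm e_3)$ on $\mathfrak v$ and $0,\pm e_a$ on $\mathfrak z$. The nonzero weights form seven pairs, no two of them proportional. If $j$ pairs vanish on $\operatorname{Lie}(T)$, then $\ell\le d+2j+1$.

If $d=3$ then $j=0$, and if $d=2$ then $j\le1$. So $\ell\le6$, and hence $w\le12$, unless $d=1$ and $j\ge3$. Any three of the four spin pairs are independent, as are any two $e_a$ together with a spin weight. In the remaining case, therefore, exactly one $e_a$ and two spin pairs vanish. Then $\dim\mathfrak v^T=4$, $\dim\mathfrak z^T=3$, and $\ell=8-c$, where $c$ is the codimension of $N_n$ in $N^T$.

Take a nonzero $T$-invariant functional $\zeta$ on $\mathfrak z$. The form $\zeta([\cdot,\cdot])$ is nondegenerate on $\mathfrak v^T$, so it has rank at least $4-2c$ on $\mathfrak n_n$. By (4.6), $k\ge4-2c$. By (4.5), $w\le2(8-c)-(4-2c)=12$.

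**Step 4: the case $(*)$.** Here we show directly that $\rho_n(P)$ grows no faster than $P$. Conjugate by elements of $K$ tending to $1$ so that $L_n\subset NM$.

Since $\dim N_n=\ell-1\ge b$, the map $N_\infty\to N_n$ is an isomorphism. So the centre and the derived algebra of $\mathfrak n_\infty$ both equal $\mathfrak z$, and $b=k+q$. The group $\Delta=[P,P]$ is a lattice in $Z=\exp\mathfrak z$. The maps $\rho_n|_\Delta$ extend to linear maps of $\mathfrak z$ converging to the identity.

For $g\in P$, let $v(g)$ and $v_n(g)$ be the $\mathfrak v$-coordinates of the unipotent parts of $g$ and $\rho_n(g)$. On the Euclidean space $N/Z$, the element $\rho_n(g)$ acts as translation by $v_n(g)$ composed with a commuting rotation. It therefore moves every point by at least $|v_n(g)|$. By (4.1),
$$|v_n(g)|\lesssim e^{|\rho_n(g)|/2}.$$
For $s\in F$ we have $[g,s]=\exp[v(g),v(s)]$ and $\rho_n([g,s])=\exp[v_n(g),v_n(s)]$. Since the centre of $\mathfrak n_\infty$ is $\mathfrak z$,
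$$|v(g)|\lesssim\max_{s\in F}|[v(g),v(s)]|\lesssim\max_{s\in F}|[v_n(g),v_n(s)]|\lesssim e^{|\rho_n(g)|/2}.$$
The map $v$ sends $P/\Delta$ onto a lattice of rank $k$, with finite kernel. So the elements with $|\rho_n(g)|\le r$ meet $\lesssim e^{kr/2}$ cosets of $\Delta$. By (4.1) and (4.2), each coset contains $\lesssim e^{qr}$ of them. The total is $\lesssim e^{(2b-k)r/2}\le e^{\delta r}$.

Finally, passing from $P$ to $P_i$ changes only the constants, because the images of finitely many coset representatives stay bounded. ∎

## 5. Proof of Theorem C

In $\mathbf H^3_{\mathbb R}$ we have $\mathfrak z=0$. A rank-two cusp forces $\delta>1$, so its growth is $\lesssim e^{\delta r}$ by Proposition 4.3. If a rank-one cusp has elliptic or parabolic image, that image lies in a one-dimensional standard group. Lemma 4.2 then bounds its growth by $e^{r/2}$, and $\delta>1/2$.

Passing to subsequences, it remains to study a loxodromic $g=\rho_n(\gamma_i)$. Write its complex length as $\lambda=l+i\vartheta$, and put $\kappa=\log l/(2\log|\lambda|)$. Its axis lies at distance $D_n\to\infty$ from $o$, and
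$$\sinh^2\frac{|g^k|}2=\sinh^2\frac{kl}2\cosh^2D_n+\sin^2\frac{k\vartheta}2\sinh^2D_n.$$
Taking $k=1$ gives $\lambda\to0$ and $e^{D_n}\asymp1/|\lambda|$. In particular $\kappa\ge1/2$, and
$$\sinh(|g^k|/2)\asymp|\sinh(k\lambda/2)|/|\lambda|.\tag{5.1}$$

All $k$ with $|k|\le1/l$ satisfy $|g^k|\le2\log(1/|\lambda|)+O(1)$. Lemma 4.2 with $\ell=2$ therefore gives $|\lambda|^2\lesssim l$, so $\kappa$ is bounded. Now (3.1) gives $\delta_n\ge\kappa-o(1)$.

For the upper bound put $x=e^{r/2}$. By (5.1), $|g^k|\le r$ implies
$$|k|l\lesssim|\lambda|x,\qquad \operatorname{dist}(k\lambda,2\pi i\mathbb Z)\lesssim|\lambda|x.\tag{5.2}$$
If $x\ge1/|\lambda|$, the number of such $k$ is $\lesssim|\lambda|x/l\le x^{2\kappa}$.

If $1\le x\le1/|\lambda|$, there are $\lesssim1+|\lambda|^2x/l$ relevant multiples of $2\pi i$, and each accounts for $\lesssim x$ values of $k$. Moreover $x^2|\lambda|^2/l\lesssim x^{2\kappa}$, because the ratio is monotone in $x$ and bounded at both endpoints.

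Thus $\nu(\langle g\rangle,r)\lesssim e^{\kappa r}$. Apply Lemma 3.2 along subsequences on which all the numbers $\kappa$ converge. ∎

## 6. Sharpness of the thresholds

Let $X\ne\mathbf H^2_{\mathbb R}$, and use the notation $K,A,N,M$ of Section 4 for a point $p\in\partial X$.

**Lemma 6.1.** *There is a nontrivial discrete group $P<N$ with the following property. For every $t<\tau_X$ close enough to $\tau_X$, there are homomorphisms $\psi_R:P\to G$, converging to the inclusion as $R\to\infty$, such that:*

* **(E1)** *$\#\{h\in P:|\psi_R(h)|\le r\}\lesssim e^{tr}$ for all $r\ge0$, and the reverse inequality holds at some radii $r_R\to\infty$.*
* **(E2)** *For each fixed $r$, these sets lie in one finite subset of $P$ for all large $R$.*
* **(E3)** *If $X\ne\mathbf H^3_{\mathbb R}$, then $\psi_R(P)\subset NM$. In $\mathbf H^3_{\mathbb R}$, the image is cyclic loxodromic, with axis meeting $[o,p)$ orthogonally at $a_{\log R}o$.*

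Since $P$ is torsion-free, (E1) makes each $\psi_R$ discrete and faithful.

*Proof.* Fix $0<\beta<1$. Outside $\mathbf H^3_{\mathbb R}$ we use the following data:

* orthonormal vectors $U,U'\in\mathfrak g_j$, with $j\in\{1,2\}$;
* a one-parameter group $m_\varphi\subset M$ with $m_\varphi U=\cos\varphi\,U+\sin\varphi\,U'$;
* a graded subalgebra $\mathfrak n_0\subset\mathfrak n$ whose group has a lattice $P_0$;
* a vector $W\in\mathfrak n$ outside $\mathfrak n_0\oplus\langle U,U'\rangle$.

In each case $m_\varphi$ fixes $\mathfrak n_0$ and $W$, and the spaces $\mathfrak n_0$, $\mathbb RW$ and $\langle U,U'\rangle$ commute with one another. Put $w_0=\dim\mathfrak n_0+\dim(\mathfrak n_0\cap\mathfrak z)$ and
$$\begin{aligned}\Phi_R(\varphi)&=\exp(RU)\,m_\varphi\exp(-RU)\\&=\exp\Big(R(1-\cos\varphi)U-R\sin\varphi\,U'-\tfrac12R^2\sin\varphi\,[U,U']\Big)m_\varphi.\end{aligned}$$

We will define elements $g_R\to g_\infty\in N$ commuting with $P_0$. Set $P=P_0\times\langle g_\infty\rangle$ and $\psi_R(hg_\infty^k)=hg_R^k$. By (4.2), for each $k$ there are $\lesssim e^{w_0r/2}$ elements $h\in P_0$ with $|hg_R^k|\le r$. So it remains to count the possible $k$. Put $x=e^{jr/2}$.

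**First construction.** Choose the data as follows.

* For $\mathbf H^m_{\mathbb R}$ with $m\ge4$, take $j=1$. Write $\mathfrak v=\mathfrak n_0\oplus\mathbb RW\oplus\langle U,U'\rangle$ orthogonally, and rotate the last plane. Then $w_0=m-4$.
* For $\mathbf H^2_{\mathbb O}$, do the same in $\mathfrak z=\mathbb R^7$, lifting the rotations to $\mathrm{Spin}(7)$. Then $j=2$ and $w_0=8$.
* For $\mathbf H^m_{\mathbb C}$ with $m\ge3$, and $\mathbf H^m_{\mathbb H}$ with $m\ge4$, take $j=1$. Write $\mathfrak v=\mathbb K^{m-3}\oplus\mathbb K\oplus\mathbb K$, with bracket proportional to $\operatorname{Im}\sum\bar v_av'_a$. Take $\mathfrak n_0=\mathbb K^{m-3}\oplus\mathfrak z$ and $W$ in the middle summand. In the last summand take $U=1$ and $U'=\mathbf i$, and let $m_\varphi$ be left multiplication by $e^{\mathbf i\varphi}$. Then $w_0=2m-4$ or $4m-6$ respectively.

In all these cases $[U,U']\in\mathfrak n_0$ and $w_0+2j=2\tau_X$. Define
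$$g_R=\Phi_R(1/R)\exp\big(\tfrac R2[U,U']+R^{-\beta}W\big)\longrightarrow\exp(-U').$$
By (4.1), $|hg_R^k|\le r$ forces
$$|k|\lesssim xR^\beta,\qquad\operatorname{dist}(k,2\pi R\mathbb Z)\lesssim x.\tag{6.1}$$
The number of solutions is $\lesssim x(1+xR^{\beta-1})$ for $x\le R$, and $\lesssim xR^\beta$ for $x\ge R$. Both bounds are $\lesssim x^{1+\beta}$. For bounded $x$ and large $R$, (6.1) forces $k$ to be bounded, and then $h$ is bounded too. This gives (E2).

When $x$ is a large fixed multiple of $R$, each $k$ with $|k|\le R^{1+\beta}$ occurs with $\gtrsim e^{w_0r/2}$ choices of $h$. Here we use cocompactness of $P_0$ to absorb the $[U,U']$-coordinate. So (E1) holds with $2t=w_0+j(1+\beta)$.

**Second construction.** For $\mathbf H^2_{\mathbb C}$, $\mathbf H^2_{\mathbb H}$ and $\mathbf H^3_{\mathbb H}$, take $j=1$. Choose $U,U',m_\varphi$ on the last coordinate as above, and put $W=[U,U']\in\mathbb R\mathbf i\subset\mathfrak z$. Take, respectively,
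$$\mathfrak n_0=0,\qquad\mathfrak n_0=\langle\mathbf j,\mathbf k\rangle\subset\mathfrak z,\qquad\mathfrak n_0=\langle(1,0),(\mathbf j,0)\rangle\oplus\langle\mathbf j,\mathbf k\rangle.$$
The last algebra is the Heisenberg algebra times $\mathbb R$, so its group has a lattice. We have $w_0=0,4,6$, and $w_0+3=2\tau_X$ in each case. Define
$$g_R=\Phi_R(R^{-2})\exp(R^{-\beta}W)\longrightarrow\exp(-W/2).$$
Write $k=2\pi R^2a+y$, with $a\in\mathbb Z$ and $|y|\le\pi R^2$. Then $|hg_R^k|\le r$ forces
$$|y|\lesssim Rx,\qquad\big|kR^{-\beta}-\tfrac12R^2\sin(y/R^2)\big|\lesssim x^2.$$

Suppose $x\le\epsilon R$, for a small fixed $\epsilon$. These inequalities give $|a|\lesssim xR^{\beta-1}$. For fixed $a$, the expression in the second inequality has derivative at most $-1/4$ in $y$ on the allowed interval. So each $a$ accounts for $\lesssim x^2$ values of $k$. The total is $\lesssim x^2(1+xR^{\beta-1})\lesssim x^{2+\beta}$. For bounded $x$ and large $R$, we get $a=0$ and $k$ bounded, which gives (E2).

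If $x\ge\epsilon R$, then $|k|\lesssim x^2R^\beta\lesssim x^{2+\beta}$. When $x$ is a large fixed multiple of $R$, each $k$ with $|k|\le R^{2+\beta}$ occurs with $\gtrsim e^{w_0r/2}$ choices of $h$. So (E1) holds with $2t=w_0+2+\beta$.

**The space $\mathbf H^3_{\mathbb R}$.** In the upper half-space model take $o=(0,1)$ and $p=\infty$. Put $\lambda=R^{-1-\beta}+i/R$ and
$$g_R=\begin{pmatrix}\cosh(\lambda/2)&R\sinh(\lambda/2)\\R^{-1}\sinh(\lambda/2)&\cosh(\lambda/2)\end{pmatrix}\longrightarrow\begin{pmatrix}1&i/2\\0&1\end{pmatrix}.$$
Its axis joins $-R$ to $R$. Take $P_0=1$. Estimate (5.1) holds, and (5.2) yields (6.1). The same count gives (E1) and (E2), with $2t=1+\beta$.

In every case $t$ increases continuously to $\tau_X$ as $\beta\to1$. ∎

### Non-elementary examples

We use the standard broken-geodesic form of ping-pong. There is $D_*>0$ such that any broken geodesic with sides of length at least $D_*$ and angles at least $\pi/2$ is a uniform quasigeodesic. Moreover, its endpoints are at distance at least
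$$\sum(\text{side length}-D_*/2).\tag{6.2}$$

Conjugate $P$ and the $\psi_R$ by a large fixed $a_s$. This preserves (E1) and (E2), and moves the axis in (E3) towards $p$. By (E2), we may then assume that all nontrivial elements of $P$, and of $\psi_R(P)$ for large $R$, move $o$ by more than $D_*$.

Let $H,H'$ be any two of these groups. For $D\ge D_*$, let $\sigma$ be the geodesic symmetry at $a_{-D/2}o$, and set
$$\Gamma(H,H')=\langle H,\sigma H'\sigma\rangle.$$
By (E3), for $h\in H\cup H'$ the segment $[o,ho]$ lies in a horoball or tube whose outward normal at $o$ points to $\sigma o$. Thus $\angle_o(ho,\sigma o)\ge\pi/2$. Treating each $\sigma$ as a letter, (6.2) therefore applies to every reduced word. This has four consequences.

**(i)** *The group is a discrete free product, and elements not conjugate into a factor are loxodromic.* This follows from (6.2), applied also to powers of cyclically reduced words.

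**(ii)** *The group is geometrically finite.* Take limits of paths as in Corollary 2.3. Every limit point is conical or is a translate of a limit point of a factor. Limit points of a loxodromic factor are conical.

Suppose $H$ is parabolic. Every limit point other than $p$ has an $H$-translate whose path begins with $[o,\sigma o]$. Prefixing the ray $(p,o]$ gives a uniform quasigeodesic through $o$. These translates therefore lie in a compact subset of $\partial X\setminus\{p\}$, so $p$ is bounded parabolic. The same argument applies to the other factor.

**(iii)** *If the Poincaré series of both factors at $s>0$ are bounded by a given constant, then the critical exponent is at most $s$ once $D$ is large enough in terms of $s$ and that constant.* Indeed, a word with $l$ syllables contains at least $l-1$ letters $\sigma$. So (6.2) bounds the Poincaré series by a convergent geometric series.

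**(iv)** *Deforming a factor $P$ by $\psi_R$, while fixing the other factor, gives strongly convergent representations.* By (6.2), elements with bounded image have boundedly many syllables, each with bounded image. By (E2), they lie in a finite set.

Now choose $\tau_X-\varepsilon<t_1<t_2<t_3<\tau_X$, close to $\tau_X$. Let $\psi_R$ and $\psi'_R$ be the families of Lemma 6.1 with exponents $t_1$ and $t_3$. Letting $R\to\infty$ in (E1) shows that $\nu(P,r)\lesssim e^{t_1r}$. By (E1) and (iii), we can fix $D$ so that $\Gamma(P,\psi_R(P))$ has critical exponent at most $t_2$ for all large $R$.

These groups converge strongly to $\Gamma(P,P)$. By (3.1) and (E1), the lower limit of their critical exponents is at least $t_1$. So for a large fixed $R_0$, the group
$$\Gamma=\Gamma(P,\psi_{R_0}(P))$$
satisfies $\tau_X-\varepsilon<\dim\Lambda\le t_2$.

Finally, deform its first factor by $\psi_n'$. The resulting representations are faithful and converge strongly. By (3.1) and (E1), $\liminf\dim\Lambda_n\ge t_3>\dim\Lambda$. Outside $\mathbf H^3_{\mathbb R}$, all nontrivial elements of the factors are parabolic, so (i) shows that the representations are type-preserving. This completes the proof of Theorem B. ∎

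## 7. Proof of Theorem D

Strong convergence implies $\Lambda_n\to\Lambda$ by [GW]. For the converse, we adapt the Kleinian arguments of [JM, SS]. Assume $\Lambda_n\to\Lambda$.

First, the groups $\Gamma_n$ are uniformly discrete. Suppose instead that $\gamma_n\ne1$ and $\rho_n(\gamma_n)\to1$ along a subsequence. By Selberg's lemma, torsion in $\Gamma$ has bounded order, so $\gamma_n$ eventually has infinite order. By the Zassenhaus theorem and faithfulness, $\langle\gamma_n,s\gamma_ns^{-1}\rangle$ is nilpotent for every $s\in S$ and large $n$. Its two generators then have the same fixed points in $\partial X$. So $\Gamma$ preserves the fixed-point set of $\gamma_n$, contradicting non-elementarity.

Let $\widehat\Gamma$ be a subsequential Chabauty limit of the $\Gamma_n$. It is discrete, contains $\Gamma$, and preserves $\Lambda$. It therefore preserves the unit neighbourhood of the convex hull of $\Lambda$. The quotient of this neighbourhood by $\Gamma$ has finite volume [Bo], and its quotient by $\widehat\Gamma$ has positive volume. Hence $[\widehat\Gamma:\Gamma]<\infty$.

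Choose a finite-index subgroup $\Gamma_0<\Gamma$ that is normal in $\widehat\Gamma$, and a finite generating set of $\Gamma_0$. Let $g=\lim\rho_n(\gamma_n)\in\widehat\Gamma$. For each generator $s$, the sequences $\rho_n(\gamma_ns\gamma_n^{-1})$ and $\rho_n(gsg^{-1})$ have the same limit. Uniform discreteness and faithfulness give $\gamma_ns\gamma_n^{-1}=gsg^{-1}$ for large $n$.

Thus $g^{-1}\gamma_n$ lies in the centralizer of $\Gamma_0$ in $\widehat\Gamma$. This centralizer is finite, because it is discrete and fixes $\Lambda$ pointwise. So $\gamma_n$ is constant along a subsequence, and $g\in\Gamma$. Hence $\widehat\Gamma=\Gamma$, and the convergence is strong. ∎
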